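# The two-photon spin-boson Hamiltonian by completing squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibrogimov proved that, at every coupling, the spin-boson Hamiltonian with at most two photons has essential spectrum $[m+E,\infty)$ and finite discrete spectrum. We give a short proof under the same hypotheses. It rests on one identity: at the energy $m+E$, the quadratic form is a sum of squares up to terms of finite rank. The same identity shows that there are at most two discrete eigenvalues, for every coupling and every photon mass. This answers a question of Minlos and Spohn, which Ibrogimov had settled for massless photons at sufficiently strong coupling.

## 1. The model and the results

We make the assumptions of [3]:

- $d\ge1$, $\varepsilon>0$ and $\alpha>0$ are arbitrary;
- $\omega:\mathbb R^d\to\mathbb R$ is continuous and unbounded, with $m:=\inf\omega\ge0$;
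- $\lambda$ is a nonzero element of $L^2(\mathbb R^d)$.

No infrared condition is imposed. Put $v=\alpha\bar\lambda$. Unmarked norms and inner products are the usual $L^2$ ones, antilinear in the first argument. We write
$$(f\otimes h)(k,q)=f(k)h(q),\qquad f\vee h=f\otimes h+h\otimes f .$$

The truncated Fock space $\mathcal F$ consists of the triples $\Psi=(t,f,g)$ with $t\in\mathbb C$, $f\in L^2(\mathbb R^d)$ and $g\in L^2(\mathbb R^d\times\mathbb R^d)$ symmetric. Its norm is given by
$$\|\Psi\|_{\mathcal F}^2=|t|^2+\|f\|^2+\tfrac12\|g\|^2 .$$
The Hamiltonian $H$ acts in $\mathbb C^2\otimes\mathcal F$. Emission or absorption of a photon flips the spin. Grouping the components as $(f_0^{(\sigma)},f_1^{(-\sigma)},f_2^{(\sigma)})$, $\sigma=\pm$, therefore gives the standard decomposition $H=H_\varepsilon\oplus H_{-\varepsilon}$, where for $s=\pm\varepsilon$
$$
H_s\begin{pmatrix}t\\ f\\ g\end{pmatrix}
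=\begin{pmatrix}
st+\langle v,f\rangle\\[2pt]
tv+(\omega-s)f+\int\overline{v(q)}\,g(\cdot,q)\,dq\\[2pt]
f\vee v+(\omega(k)+\omega(q)+s)\,g
\end{pmatrix}.\tag{1}
$$
These are the operator matrices of [3, §3.1]. The terms containing $v$ form a bounded symmetric operator. Hence $H_s$ is self-adjoint and bounded below on
$$\mathcal D=\{(t,f,g)\in\mathcal F:\ \omega f\in L^2,\ (\omega(k)+\omega(q))g\in L^2\}.$$

The functions
$$\Phi_s(z)=-s-z-\int\frac{|v|^2}{\omega+s-z},\qquad z<m+s,$$
are continuous and strictly decreasing, and tend to $+\infty$ as $z\to-\infty$. Since $\Phi_\varepsilon(-\varepsilon)<0$, the function $\Phi_\varepsilon$ has a unique zero $E_\varepsilon$, and $E_\varepsilon<-\varepsilon$. The function $\Phi_{-\varepsilon}$ has at most one zero. Let $E$ be the smallest of these one or two zeros. This is the number $E(\alpha)$ defined case by case in [3]. By its definition,
$$E<-\varepsilon,\qquad \Phi_s(E)\ge0\ \text{ for both } s,\qquad \Phi_s(E)=0\ \text{ for at least one } s.\tag{2}$$
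Put $\Sigma=m+E$.

**Theorem 1** (Ibrogimov [3, Theorem 1]). *For every $\alpha>0$, $\sigma_{\rm ess}(H)=[\Sigma,\infty)$ and the discrete spectrum of $H$ is finite.*

**Theorem 2.** *For every $\alpha>0$ we have $E=E_\varepsilon$. Counted with multiplicity, $H_{-\varepsilon}$ has exactly one eigenvalue below $\Sigma$, and $H_\varepsilon$ has at most one. Thus $H$ has one or two discrete eigenvalues. It has two for all sufficiently large $\alpha$.*

### Previous results

At weak coupling and under additional regularity assumptions, the spectrum was described by Hübner and Spohn [2] and by Minlos and Spohn [6]. Muminov, Neidhardt and Rasulov [7] treated a one-dimensional lattice version with analytic data at arbitrary coupling.

The proof of Theorem 1 in [3] is the simplest one I know of in this generality. It locates the essential spectrum by singular sequences, a Frobenius–Schur factorization and Weyl's theorem on compact perturbations. For finiteness, it removes a rank-two part from the kernel of the Schur complement. It then shows that the remaining Birman–Schwinger operator has a Hilbert–Schmidt limit at the threshold, and passes to the limit in the counting function. The method was extended to bounded $\omega$ in [5]. Recent work on the related Lee model [1] also uses Schur complements and Birman–Schwinger operators.

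Whether $H$ can have more than two discrete eigenvalues is a question going back to [6]; see the account in [4]. In [4], Ibrogimov showed that it cannot if $m=0$ and $\alpha$ is sufficiently large. That proof combines the results and the kernel splitting of [3] with large-coupling asymptotics.

### What is new

Section 2 is a complete proof of Theorem 1. It consists of two direct computations, (4) and (5), and its only tool from operator theory is the spectral theorem. It needs no Schur complement, compactness argument, Birman–Schwinger principle or limit at the threshold. It also makes no case distinctions on the coupling, the infrared behaviour or the level set $\{\omega=m\}$.

Section 3, which is not needed for Theorem 1, derives Theorem 2 from the same identity. To my knowledge, the bound of two eigenvalues for all couplings and masses is new.

The idea of setting aside a finite-rank part at the threshold comes from [3, 4]. The trial states in §2.3 are the usual ones for the easy half of an HVZ theorem: a bound state of the one-photon system with one photon added.

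## 2. Proof of Theorem 1

### 2.1 The identity

Fix $s=\pm\varepsilon$ and put
$$w=\omega-m\ge0,\qquad c=m+s-E>0,\qquad \delta=\Phi_s(E)\ge0,\qquad u=\frac{v}{\omega+s-E}.$$
Since $s-E>0$, both $u$ and $\omega u$ belong to $L^2$. The definitions give
$$
\begin{gathered}
v=(w+c)u,\qquad \omega-s-\Sigma=w+\delta+\int(w+c)|u|^2,\\
\omega(k)+\omega(q)+s-\Sigma=w(k)+w(q)+c.
\end{gathered}\tag{3}
$$
Let $Q_s(\Psi)=\langle\Psi,(H_s-\Sigma)\Psi\rangle_{\mathcal F}$.

**Lemma.** *For every $\Psi=(t,f,g)\in\mathcal D$,*
$$
\begin{aligned}
Q_s(\Psi)={}&(s-\Sigma)|t|^2+2\operatorname{Re}\big(\bar t\langle v,f\rangle\big)-c\,|\langle u,f\rangle|^2\\
&+\int(w+\delta)|f|^2+\iint w(q)\,|g+f\otimes u|^2\,dk\,dq+\frac c2\,\|g+f\vee u\|^2 .
\end{aligned}\tag{4}
$$

*Proof.* All integrals below converge absolutely, because $\Psi\in\mathcal D$ and $u,\omega u\in L^2$. Since $g$ is symmetric,
$$\tfrac12\langle g,f\vee v\rangle=\langle g,f\otimes v\rangle,\qquad \iint w(k)|g|^2=\iint w(q)|g|^2 .$$
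So (1) and (3) give
$$Q_s(\Psi)=(s-\Sigma)|t|^2+2\operatorname{Re}\big(\bar t\langle v,f\rangle\big)+\int(w+\delta)|f|^2+R,$$
where
$$R=\|f\|^2\int(w+c)|u|^2+2\operatorname{Re}\big\langle g,f\otimes(w+c)u\big\rangle+\iint\Big(w(q)+\frac c2\Big)|g|^2 .$$
The terms of $R$ with the factor $w$ add up to $\iint w(q)|g+f\otimes u|^2$. The terms with the factor $c$ add up to
$$c\Big(\|f\|^2\|u\|^2+2\operatorname{Re}\langle g,f\otimes u\rangle+\tfrac12\|g\|^2\Big)=\frac c2\|g+f\vee u\|^2-c\,|\langle u,f\rangle|^2,$$
because $\langle g,f\vee u\rangle=2\langle g,f\otimes u\rangle$ and $\frac12\|f\vee u\|^2=\|f\|^2\|u\|^2+|\langle u,f\rangle|^2$. ∎

### 2.2 The spectrum below $\Sigma$

Let $\mathcal N_s$ be the spectral subspace of $H_s$ for $(-\infty,\Sigma)$. It lies in $\mathcal D$ because $H_s$ is bounded below, and $Q_s<0$ on $\mathcal N_s\setminus\{0\}$.

By (4), $Q_s(\Psi)\ge0$ whenever $t=\langle u,f\rangle=0$. The linear map $\Psi\mapsto(t,\langle u,f\rangle)\in\mathbb C^2$ is therefore injective on $\mathcal N_s$, and $\dim\mathcal N_s\le2$. So the spectrum of $H$ below $\Sigma$ consists of at most four eigenvalues, counted with multiplicity.

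### 2.3 The half-line $[\Sigma,\infty)$

By (2) we can choose $s$ with $\delta=0$, that is, with $\langle v,u\rangle=-s-E$. Define a bounded map $J:L^2(\mathbb R^d)\to\mathcal F$ by
$$Jf=(0,\,f,\,-f\vee u).$$
Clearly $\|Jf\|_{\mathcal F}\ge\|f\|$. If $\omega f\in L^2$ and $f\perp v$, then $Jf\in\mathcal D$. Using (1) and $v=(\omega+s-E)u$, we get
$$(H_s-E)Jf=\Big(0,\ \big(\omega-s-E-\langle v,u\rangle\big)f,\ -(\omega f)\vee u\Big)=J(\omega f).\tag{5}$$

Let $r\ge m$. Since $\omega$ is continuous and unbounded with infimum $m$, the open set $\{|\omega-r|<1/n\}$ is nonempty for every $n$. Its $L^2$ space is infinite-dimensional, so it contains a unit vector $f_n\perp v$. Then $\|Jf_n\|_{\mathcal F}\ge1$, while (5) gives
$$\|(H_s-E-r)Jf_n\|_{\mathcal F}=\|J((\omega-r)f_n)\|_{\mathcal F}\le\|J\|/n .$$
Hence $E+r\in\sigma(H_s)$, and so $[\Sigma,\infty)\subset\sigma(H)$.

No point of this half-line is isolated in $\sigma(H)$, so the half-line lies in $\sigma_{\rm ess}(H)$. Together with §2.2, this proves Theorem 1. ∎

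## 3. Proof of Theorem 2

We now write $u_s$ and $\delta_s$ to show the dependence on $s$. The main point is that the single condition $t=\langle u_s,f\rangle$ already makes $Q_s$ nonnegative.

**Step 1: $E=E_\varepsilon$.** Put $b=-\varepsilon-E_\varepsilon>0$. The equation $\Phi_\varepsilon(E_\varepsilon)=0$ reads
$$b=\int\frac{|v|^2}{\omega+b+2\varepsilon}.\tag{6}$$
Let
$$\rho=\frac1{\omega+b}-\frac1{\omega+b+2\varepsilon}=\frac{2\varepsilon}{(\omega+b)(\omega+b+2\varepsilon)},$$
and note that $0\le\omega\rho\le1$. We have $\Phi_{-\varepsilon}(E_\varepsilon)=b+2\varepsilon-\int|v|^2/(\omega+b)$, so (6) gives
$$b\,\Phi_{-\varepsilon}(E_\varepsilon)=\int\Big(\frac{b+2\varepsilon}{\omega+b+2\varepsilon}-\frac b{\omega+b}\Big)|v|^2=\int\omega\rho\,|v|^2\ge0.\tag{7}$$
Since $\Phi_{-\varepsilon}$ is strictly decreasing, it has no zero below $E_\varepsilon$. Hence $E=E_\varepsilon$.

**Step 2: $\dim\mathcal N_s\le1$.** By Step 1, $u_\varepsilon=v/(\omega+b+2\varepsilon)$ and $u_{-\varepsilon}-u_\varepsilon=\rho v$. For both values of $s$,
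$$\|\sqrt w\,u_\varepsilon\|^2\le b,\qquad \|w(u_s-u_\varepsilon)\|^2\le b\,\delta_s .$$
The first inequality follows from (6) and $w\le\omega$. The second is trivial for $s=\varepsilon$. For $s=-\varepsilon$ it follows from (7), since $(w\rho)^2\le(\omega\rho)^2\le\omega\rho$. Writing $u_s=u_\varepsilon+(u_s-u_\varepsilon)$ and applying Cauchy–Schwarz to each part, we obtain
$$|\langle wu_s,f\rangle|\le\sqrt b\,\Big(\|\sqrt w f\|+\sqrt{\delta_s}\,\|f\|\Big).\tag{8}$$

Now let $\Psi=(t,f,g)\in\mathcal D$ satisfy $t=\langle u_s,f\rangle$. Then $\langle v,f\rangle=ct+\langle wu_s,f\rangle$. As $s-\Sigma+c=2(s-E)$, the first line of (4) equals
$$2(s-E)|t|^2+2\operatorname{Re}\big(\bar t\langle wu_s,f\rangle\big).$$
Drop the last two terms of (4), which are nonnegative, and use $s-E\ge b$ and (8). This gives
$$
\begin{aligned}
Q_s(\Psi)&\ge2b|t|^2-2|t|\,|\langle wu_s,f\rangle|+\|\sqrt wf\|^2+\delta_s\|f\|^2\\
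&\ge\Big(\sqrt b\,|t|-\|\sqrt wf\|\Big)^2+\Big(\sqrt b\,|t|-\sqrt{\delta_s}\,\|f\|\Big)^2\ge0 .
\end{aligned}
$$
So the linear functional $\Psi\mapsto t-\langle u_s,f\rangle$ is injective on $\mathcal N_s$, and $\dim\mathcal N_s\le1$.

**Step 3: $\mathcal N_{-\varepsilon}\neq\{0\}$.** For $\Psi=(1,-u_\varepsilon,0)\in\mathcal D$, formula (1) and $\Phi_\varepsilon(E)=0$ give
$$(H_{-\varepsilon}-E)\Psi=(0,0,-u_\varepsilon\vee v).$$
This vector is nonzero and orthogonal to $\Psi$. For a nonnegative self-adjoint operator $A$, however, $\langle\Psi,A\Psi\rangle_{\mathcal F}=0$ forces $A\Psi=0$. Hence $\inf\sigma(H_{-\varepsilon})<E\le\Sigma$.

**Step 4: $\mathcal N_\varepsilon\ne\{0\}$ for large $\alpha$.** Write $H_\varepsilon=D+\alpha V$, where $D$ is the diagonal part of (1). The operator $V$ is bounded, and neither $D$ nor $V$ depends on $\alpha$.

Let $e=\bar\lambda/\|\lambda\|$. In the unit vector $(0,e/\sqrt2,-e\otimes e)$, the operator $V$ has expectation $-\sqrt2\,\|\lambda\|$. Since $\mathcal D$ is dense, there is a unit vector $\Psi\in\mathcal D$, independent of $\alpha$, with $\langle\Psi,V\Psi\rangle_{\mathcal F}<-\|\lambda\|$.

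By (6), $b^2\le\|v\|^2$, and so $\Sigma\ge-\varepsilon-\alpha\|\lambda\|$. Therefore
$$Q_\varepsilon(\Psi)\le\langle\Psi,D\Psi\rangle_{\mathcal F}+\varepsilon+\alpha\big(\langle\Psi,V\Psi\rangle_{\mathcal F}+\|\lambda\|\big),$$
which is negative for all large $\alpha$. This completes the proof of Theorem 2. ∎

## 4. Two remarks

**Weak coupling.** Theorem 2 of [3] shows that $\sigma_{\rm ess}(H)=[m+E_\varepsilon,\infty)$ for small $\alpha$, provided that $m>0$ or $\lambda/\sqrt{\omega-m}\in L^2$. It also expands $E_\varepsilon$ to second order. Step 1 above removes both the smallness of $\alpha$ and the extra hypothesis from the first statement. The expansion follows directly from (6), which gives $b\le\|v\|^2/(2\varepsilon)$ and
$$0\le\int\frac{|v|^2}{\omega+2\varepsilon}-b\le\frac{b\,\|v\|^2}{4\varepsilon^2}.$$
Hence
$$E=-\varepsilon-\alpha^2\int\frac{|\lambda|^2}{\omega+2\varepsilon}+O(\alpha^4)\qquad(\alpha\downarrow0).$$

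**General dispersion relations.** Continuity and unboundedness of $\omega$ were used only to find the vectors $f_n$ in §2.3. The identity (4) and the bound $\dim\mathcal N_s\le1$ hold for every measurable $\omega:\mathbb R^d\to[0,\infty)$, bounded or not, with $m=\operatorname{ess\,inf}\omega$.
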